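\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,latexsym,theorem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\cmd}{\operatorname{cmd}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily} \newtheorem{rmk}[thm]{Remark}}
\newtheorem{thmi}{Main results}

\begin{document}

\title{\textbf{Finite Tate resolutions and \\ the cotangent complex of graded rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study surjections $R\to S$ of graded algebras over a field for which
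Tate's resolution of $S$ over $R$ requires only finitely many variables.
We bound the degrees of these variables by the Cohen--Macaulay defects of
the two rings, under a nilpotence condition which always holds in positive
characteristic and holds whenever the resolution is minimal. If $R$ is
Cohen--Macaulay, the variables then have degrees one and two. In
characteristic zero this proves Quillen's conjecture on the cotangent
complex for large homomorphisms from graded Cohen--Macaulay rings. It also
shows that the conjecture can fail over such a ring only if the homotopy
Lie algebra of the target has a finite dimensional ideal with a non-zero
component of odd degree at least three.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper is about a conjecture of Quillen \cite[(5.6)]{qu}: if $R\to S$
is a homomorphism of finite type between Noetherian rings and the cotangent
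complex $\LL_{S/R}$ has finite projective dimension, then this dimension is
at most $2$. For a surjection of local or graded $\mathbb{Q}$-algebras, the
conjecture is a statement about Tate's process \cite{ta} of resolving $S$
over $R$ by adjoining variables to kill cycles. It predicts that if the
process stops at all, it stops after two steps. In this form the question
makes sense in every characteristic.

We consider graded rings, that is, finitely generated algebras
$R=\bigoplus_{d\geq 0}R_d$ over a field $R_0=k$, and we write
$\cmd R=\dim R-\depth R$. Our results are the following.

\begin{thmi}\label{ti1}
Let $R\to S$ be a surjection of graded rings whose acyclic closure has
finitely many variables, and let $N$ be their largest degree. Assume that
$k$ has positive characteristic, or that the acyclic closure is a minimal
resolution. Set $\Delta=\cmd R-\cmd S$.
\begin{enumerate}
\item The integer $\Delta$ is even and non-negative, and
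$N\leq 2\Delta+2$.
\item One has $N\leq 2$ if and only if $\Delta=0$. In particular $N\leq 2$
as soon as $\cmd R\leq 1$.
\end{enumerate}
\end{thmi}

In characteristic zero, minimality can be replaced by a condition on the
induced map $\pi^*(\varphi):\pi^*(S)\to\pi^*(R)$ of homotopy Lie algebras.

\begin{thmi}\label{ti2}
Let $\varphi:R\to S$ be a homomorphism of graded rings over a field of
characteristic zero, with $\pd\LL_{S/R}<\infty$. If $\pi^i(\varphi)$ is
injective for every odd $i\geq 3$, then
$$\pd \LL_{S/R}\ \leq\ 2+2(\cmd R-\cmd S).$$
In particular, Quillen's conjecture holds for all large homomorphisms of
graded rings with Cohen--Macaulay source.
\end{thmi}

Here \emph{large} means, following Levin \cite{le}, that $\varphi$ and the
map $\Tor^R(k,k)\to\Tor^S(k,k)$ are surjective. These statements fall
short of the full conjecture. They need a grading, in characteristic zero
they need an additional hypothesis, and they give the bound $2$ only when
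the two defects agree.

Let us compare them with earlier work. The case $S=k$ of the question on
Tate resolutions is due to Gulliksen \cite{gu2}. For homomorphisms of finite
flat dimension, the conjecture holds with the bound $1$, by
Avramov--Halperin \cite{ah} in characteristic zero and by Avramov
\cite{av} in general. Briggs and Iyengar \cite{bi} showed that in this
situation the vanishing of a single higher Andr\'e--Quillen homology functor
is enough. Avramov and Iyengar \cite{ai} proved the conjecture for algebra
retracts. We assume neither finite flat dimension nor the existence of a
section, and $S$ may have arbitrary nilpotents. For instance,
Main results \ref{ti1} apply with no further condition to all Artinian
graded rings of positive characteristic.

The surjections with $N\leq 2$ are the \emph{quasi-complete intersections}
of \cite{bmr,ahs}. For them, the formulas for depth and dimension which
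occur below are due to Avramov, Henriques and \c{S}ega \cite{ahs}. Our use
of Hilbert series follows their treatment of the graded case, and goes back
to Peskine and Szpiro \cite{ps}. The idea of following the top homology
through the adjunction of a variable goes back to Gulliksen \cite{gu2} and
to Halperin \cite{ha}. The inequalities we obtain are relative analogues of
those of Halperin and Friedlander--Halperin \cite{ha,fh} for elliptic
spaces.

The strategy is to study the differential graded algebras
$$R=A_0\subset A_1\subset A_2\subset\dots\subset A_N\simeq S$$
produced by the successive steps of Tate's process, starting from the right
hand end. For $n\geq 1$ we view $A_n$ as a derived thickening of $S$,
governed by the variables of degree greater than $n$. In general $A_n$ is
an unbounded complex, and the main point is that its total homology is
nevertheless a finitely generated $S$-module. Its Hilbert series therefore
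has a pole of order at most $\dim S$ at $1$. If $\e_i$ is the number of
variables of degree $i$, this says that
$$\delta_j:=\sum_{i>2j}(-1)^i\e_i\ \geq\ 0\qquad\text{for all }j\geq 1.$$
Comparing the top homology of the two ends of the tower, we find
$\Delta=2\sum_{j\geq 1}\delta_j$. Thus $\Delta=0$ forces all the $\delta_j$
with $j\geq 1$ to vanish, and then $A_2$ is already a resolution.

\medskip

\noindent\textbf{Description of the paper.}
Section 1 recalls acyclic closures and introduces the nilpotence condition
(Nil), which covers the various hypotheses above. In Section 2 we prove that
the algebras $A_n$ have bounded homology and compute its top degree.
Section 3 contains the argument with Hilbert series, the main theorem
(Theorem \ref{tmain}), and its consequences for the cotangent complex.

\medskip

\noindent\textbf{Further directions.}
Three questions are not answered here. We do not know whether (Nil) follows
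from the finiteness of the acyclic closure in characteristic zero. A
positive answer would give Quillen's conjecture for all homomorphisms of
graded rings of characteristic zero with Cohen--Macaulay source. We do not
know whether $\Delta>0$ can occur for graded rings. Finally, we have no
substitute for Hilbert series over a general local ring, where Euler
characteristics are known to behave differently \cite{dhm}.

\medskip

\noindent\textbf{Notation.}
\begin{itemize}
\item $k$ is a field. Graded rings are commutative and need not be generated
in degree one. Their homomorphisms are $k$-linear and preserve the grading.
\item Unless otherwise stated, $\varphi:R\to S=R/I$ is a surjection of
graded rings. We write $\m=\bigoplus_{d>0}R_d$, and depth is taken at $\m$.
\item The grading coming from $R$ is called the \emph{weight} and is denoted
by $\wt$. The word \emph{degree} and the symbol $|\cdot|$ are kept for the
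homological degree. Differentials lower the degree by one and preserve the
weight.
\item A dg algebra is non-negatively graded and strictly commutative with
respect to the degree. In particular elements of odd degree have square
zero.
\item For a complex $M$ we set $\sup M=\sup\{i : H_i(M)\neq 0\}$. We say
that $M$ \emph{has bounded homology} if $\sup M<\infty$.
\item $D_n(S/R;k)=H_n(\LL_{S/R}\otimes^{\mathbb{L}}_S k)$ is
Andr\'e--Quillen homology.
\end{itemize}

\section{Tate resolutions}

In this section we fix our conventions on acyclic closures and state the
condition under which the rest of the paper operates. A general reference
is \cite[\S\S 6, 7, 10]{ifr}.

\subsection{Acyclic closures}

Let $B$ be a dg algebra and $z\in B$ a homogeneous cycle. We denote by
$B\langle v\rangle$ the dg algebra obtained by adjoining a variable $v$ with
$$\partial v=z,\qquad |v|=|z|+1,\qquad \wt v=\wt z.$$
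If $|v|$ is odd, then $B\langle v\rangle=B\oplus Bv$. If $|v|$ is even, then
$B\langle v\rangle=\bigoplus_{i\geq 0}Bv^{(i)}$ is a divided power algebra,
with $\partial v^{(i)}=zv^{(i-1)}$.

\begin{df}
Set $A_0=R$. Let $A_1=R\langle X_1\rangle$ be the Koszul complex on a
minimal homogeneous system of generators of $I$. For $n\geq 1$, let
$A_{n+1}=A_n\langle X_{n+1}\rangle$, where the differentials of the
variables in $X_{n+1}$ represent a minimal homogeneous system of generators
of the $R$-module $H_n(A_n)$. The union $A=R\langle X\rangle$ of the $A_n$
is an \emph{acyclic closure} of $\varphi$.
\end{df}

We fix an acyclic closure from now on. By induction, each $X_n$ is finite
and each $A_n$ is a complex of finitely generated free $R$-modules. We set
$$\e_n=\# X_n,\qquad N=\sup\{n : \e_n\neq 0\},$$
with $N=0$ if $I=0$. For $n\geq 1$ we have
\begin{equation}\label{econn}
H_0(A_n)=S,\qquad H_i(A_n)=0\quad\text{for } 0<i<n,
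\end{equation}
so that $A\to S$ is a quasi-isomorphism. Since generators are chosen
minimally, for $n\geq 1$ we also have
\begin{equation}\label{estop}
N\leq n\quad\Longleftrightarrow\quad \sup A_n=0.
\end{equation}
The map $\varphi$ is called a \emph{quasi-complete intersection} if
$N\leq 2$. By \cite{bmr,ahs}, this is equivalent to $H_1(A_1)$ being a free
$S$-module and $H_*(A_1)$ being the exterior algebra on it.

\begin{lem}\label{lmin}
\begin{enumerate}
\item Every variable has positive weight.
\item If $v\in X_{n+1}$ with $n\geq 1$, then
$\partial v\in \m X_n+(A_{n-1})_n$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.}
(1) This holds for $X_1$ because $I\subset\m$. If $v\in X_{n+1}$ with
$n\geq 1$, then $\partial v$ is a non-zero element of $A_n$ of positive
degree. Each of its monomials contains a variable, and we conclude by
induction.

(2) Write $\partial v=\sum_{x\in X_n}r_x x+a$, with $r_x\in R$ homogeneous
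and $a\in (A_{n-1})_n$. Applying $\partial$ gives
$\sum r_x\partial x=-\partial a$. This is a relation among the minimal
generators of $H_{n-1}(A_{n-1})$ if $n\geq 2$, and among those of $I$ if
$n=1$. Hence every $r_x$ lies in $\m$. \hfill $\Box$

\subsection{The cotangent complex}\label{scot}

Suppose in this subsection that $k$ has characteristic zero. Divided power
algebras are then polynomial algebras, and $A$ is a semi-free commutative
resolution of $S$ over $R$. The cotangent complex is represented by
$S\otimes_A\Omega_{A/R}$ (see \cite[\S 9]{qu}). This is the complex of free
$S$-modules with basis $X$ whose differential is the linear part of
$\partial$. It is minimal by Lemma \ref{lmin} (2). Therefore
\begin{equation}\label{ecot}
D_n(S/R;k)=kX_n,\qquad\text{and}\qquad \pd\LL_{S/R}=N\ \text{ if } I\neq 0.
\end{equation}

The \emph{homotopy Lie algebra} $\pi^*(R)$ is a graded Lie algebra, natural
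in $R$, whose component $\pi^i(R)$ is dual to $D_i(k/R;k)$. Its enveloping
algebra is $\operatorname{Ext}_R(k,k)$. The transitivity sequence of
$R\to S\to k$ reads
\begin{equation}\label{ejz}
D_{n+1}(k/R;k)\longrightarrow D_{n+1}(k/S;k)\longrightarrow
D_n(S/R;k)\longrightarrow D_n(k/R;k),
\end{equation}
and its first arrow is dual to $\pi^{n+1}(\varphi)$.

We will use one non-formal result, due to Gulliksen \cite{gu1} and Schoeller
\cite{sc} (see also \cite[Theorem 6.3.5]{ifr}): \emph{the acyclic closure
$R\langle Y\rangle$ of $R\to k$ is a minimal resolution, that is,
$\partial(R\langle Y\rangle)\subset\m R\langle Y\rangle$.}

\subsection{A nilpotence condition}

The characteristic is again arbitrary. We write
$k\langle X\rangle=k\otimes_RA$.

\begin{df}
We say that $A$ satisfies \emph{(Nil)} if, for every variable $y$ of odd
degree at least $3$, the image of $\partial y$ in the algebra
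$k\langle X\rangle$ is nilpotent.
\end{df}

\begin{prop}\label{pnil}
Condition \emph{(Nil)} holds in each of the following cases.
\begin{enumerate}
\item The field $k$ has characteristic $p>0$.
\item The resolution $A$ is minimal, i.e.\ $\partial A\subset \m A$.
\item $N\leq 4$.
\item The field $k$ has characteristic zero and $\pi^i(\varphi)$ is
injective for every odd $i\geq 3$.
\end{enumerate}
\end{prop}

\noindent\textbf{Proof.}
(1) The element $\partial y$ is a sum of monomials of positive even degree,
and these commute with each other. Each of them contains an odd variable or
a factor $x^{(i)}$ with $i\geq 1$. We have $(x^{(i)})^p=0$, because the
multinomial coefficient $(pi)!/(i!)^p$ is divisible by $p!$. Thus every
monomial has vanishing $p$-th power, and $(\partial y)^p=0$.

(2) The image of $\partial y$ is zero.

(3) Only $y\in X_3$ has to be considered. By Lemma \ref{lmin} (2), the image
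of $\partial y$ is an element of degree $2$ in the exterior algebra
$k\langle X_1\rangle$.

(4) Let $R\langle Y\rangle$ be the acyclic closure of $R\to k$. As $A$ is
semi-free, the map $S\to k$ lifts to a morphism of dg $R$-algebras
$A\to R\langle Y\rangle$. Reducing modulo $\m$, we get
$$\psi: k\langle X\rangle\longrightarrow k\langle Y\rangle .$$
The differential of the target is zero, by the theorem of Gulliksen and
Schoeller. The map induced by $\psi$ on indecomposables in degree $n$ is
the last arrow of (\ref{ejz}). By hypothesis it is injective when $n\geq 2$
is even.

Every element of odd degree lies in the ideal generated by the odd
variables. Dividing both sides by these ideals, we obtain from $\psi$ a
homomorphism of augmented polynomial rings
$$\overline{\psi}: k[X_{\mathrm{even}}]\longrightarrow k[Y_{\mathrm{even}}].$$
The linear parts of the elements $\overline{\psi}(x)$ are linearly
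independent. Looking at terms of lowest polynomial order, we see that
$\overline{\psi}$ is injective. Now $\psi(\partial y)=\partial\psi(y)=0$.
Hence $\partial y$ maps to zero in $k[X_{\mathrm{even}}]$. Its image in
$k\langle X\rangle$ therefore lies in an ideal generated by finitely many odd
variables, and such an ideal is nilpotent. \hfill $\Box$

\section{The tower of thickenings}

Throughout this section we assume that $N<\infty$ and that $A$ satisfies
(Nil). We go from $S$ back to $R$ by removing one variable at a time.

\subsection{Removing a variable}

\begin{lem}\label{lstep}
Let $B$ be a dg algebra, let $B'=B\langle v\rangle$, and set $d=|v|$.
Suppose that $H_*(B')$ is non-zero and bounded.
\begin{enumerate}
\item If $d$ is even, then $B$ has bounded homology and
$\sup B=\sup B'+d-1$.
\item If $d$ is odd and the class of $\partial v$ is nilpotent in $H_*(B)$,
then $B$ has bounded homology and $\sup B=\sup B'-d$.
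\end{enumerate}
\end{lem}

\noindent\textbf{Proof.} Set $s=\sup B'$.

(1) The map $bv^{(i)}\mapsto bv^{(i-1)}$, with $v^{(-1)}=0$, is a surjective
chain map $B'\to B'$ of degree $-d$ whose kernel is $B$. It gives exact
sequences
$$H_{i+1}(B')\longrightarrow H_{i+1-d}(B')\longrightarrow H_i(B)
\longrightarrow H_i(B').$$
For $i>s$ the outer terms vanish, so $H_i(B)\simeq H_{i+1-d}(B')$. Since
$d\geq 2$, this applies to every $i\geq s+d-1$, and the claim follows.

(2) Let $\zeta\in H_{d-1}(B)$ be the class of $\partial v$. From
$B'=B\oplus Bv$ we get exact sequences
$$H_{i+d}(B)\longrightarrow H_{i+d}(B')\longrightarrow H_i(B)
\stackrel{\pm\zeta}{\longrightarrow} H_{i+d-1}(B).$$
Thus $\zeta$ acts injectively on $H_i(B)$ whenever $i>s-d$. As
multiplication by $\zeta$ does not lower degrees, the same is true of all
its powers. But $\zeta$ is nilpotent, so $H_i(B)=0$ for $i>s-d$. In
particular $H_s(B)=0$, and the sequence with $i=s-d$ embeds $H_s(B')$ into
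$H_{s-d}(B)$. \hfill $\Box$

\medskip

Accordingly, we attach to a variable $v$ the integer
$$w(v)=\begin{cases}|v|-1 & \text{if } |v| \text{ is even},\\
-|v| & \text{if } |v| \text{ is odd}.\end{cases}$$
For $j\geq 0$ we set
$$\delta_j=\sum_{i>2j}(-1)^i\e_i,\qquad t_j=\sum_{|v|>2j}w(v).$$
Since $\e_{2l+2}-\e_{2l+1}=\delta_l-\delta_{l+1}$, summation by parts gives
\begin{equation}\label{et}
t_j=\sum_{l\geq j}(2l+1)(\delta_l-\delta_{l+1})
=(2j+1)\delta_j+2\sum_{l>j}\delta_l .
\end{equation}

\subsection{Finiteness, amplitude and depth}

Condition (Nil) concerns only the fiber of $A$ at the origin. To make use of
it, we tensor with the Koszul complex $K$ on a system of homogeneous
generators $a_1,\dots,a_e$ of $\m$.

List the variables as $v_1,\dots,v_r$ in non-decreasing order of degree, and
set $C_l=R\langle v_1,\dots,v_l\rangle$. Each $A_n$ is one of the $C_l$.

\begin{lem}\label{lnil}
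If $|v_l|$ is odd, the class of $\partial v_l$ is nilpotent in
$H_*(K\otimes_RC_{l-1})$.
\end{lem}

\noindent\textbf{Proof.}
Put $z=\partial v_l$. Some power $z^q$ lies in $\m C_{l-1}$. If $|v_l|=1$
this is because $z\in I$. Otherwise it follows from (Nil), as
$k\otimes_RC_{l-1}$ is a subalgebra of $k\langle X\rangle$.

The homology of $K$ is finite dimensional over $k$, so it vanishes in
weights $\geq c$ for some $c\geq 1$. The elements of weight $\geq c$ then
span an acyclic dg ideal of $K$. Let $\overline{K}$ be the quotient by this
ideal. Since $C_{l-1}$ is a non-negatively graded complex of free
$R$-modules, the map
$$K\otimes_RC_{l-1}\longrightarrow\overline{K}\otimes_RC_{l-1}$$
is a quasi-isomorphism of dg algebras. We have $\m^c\overline{K}=0$, so
$z^{qc}$ maps to zero. \hfill $\Box$

\begin{prop}\label{pfin}
\begin{enumerate}
\item For every $n\geq 1$, the total homology $H_*(A_n)$ is a finitely
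generated $S$-module.
\item For every $j\geq 1$, we have $\sup A_{2j}=t_j$.
\item We have $\grade I=\depth R-\depth S=-t_0$.
\end{enumerate}
\end{prop}

\noindent\textbf{Proof.}
The algebra $K\otimes_RC_r$ is quasi-isomorphic to $K\otimes_RS$, whose
homology is non-zero and bounded. We have
$K\otimes_RC_l=(K\otimes_RC_{l-1})\langle v_l\rangle$. Lemmas \ref{lstep}
and \ref{lnil} show, by descending induction on $l$, that every
$K\otimes_RC_l$ has bounded homology and that
$$\sup (K\otimes_RC_{l-1})=\sup (K\otimes_RC_l)+w(v_l).$$
Adding these equalities gives $\sup K=\sup(K\otimes_RS)+t_0$. By the depth
sensitivity of the Koszul complex, $\sup K=e-\depth R$ and
$\sup (K\otimes_RS)=e-\depth S$. Hence $\depth R-\depth S=-t_0$.

We now remove $K$. Let $M$ be a complex of finitely generated graded
$R$-modules and $a\in\m$ a homogeneous element. Then $H_i(M)/aH_i(M)$ embeds
in $H_i(K(a)\otimes_RM)$, where $K(a)$ is the Koszul complex on $a$. By the
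graded Nakayama lemma, $H_i(M)\neq 0$ implies $H_i(K(a)\otimes_RM)\neq 0$.
Applying this $e$ times, we get $\sup C_l\leq\sup(K\otimes_RC_l)<\infty$
for all $l$. For $n\geq 1$, each $H_i(A_n)$ is a finitely generated module
over $H_0(A_n)=S$. This proves (1).

Since $H_*(C_{l-1})$ is bounded, all its homogeneous classes of positive
degree are nilpotent. Lemma \ref{lstep} therefore applies to
$C_{l-1}\subset C_l$ whenever $|v_l|\geq 2$. Starting from $\sup C_r=0$, we
find
$$\sup A_n=\sum_{|v|>n}w(v)\qquad\text{for all } n\geq 1.$$
This gives (2). For $n=1$ it gives $\sup A_1=t_0+\e_1$. On the other hand
$A_1$ is a Koszul complex on $\e_1$ generators of $I$, so
$\sup A_1=\e_1-\grade I$. This completes the proof of (3). \hfill $\Box$

\section{Hilbert series and the main theorem}

\subsection{The order of the pole}

We keep the hypotheses of Section 2. By Lemma \ref{lmin} (1), the part of
$A_n$ of any given weight is a finite dimensional complex. Let
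$\chi_n(u)\in\mathbb{Z}[[u]]$ be the series whose coefficient of $u^d$ is
the Euler characteristic of the part of weight $d$. For a finitely generated
graded module $M$, we denote by $h_M(u)$ its Hilbert series. If $M\neq 0$,
this is a rational function whose order at $u=1$ is exactly $-\dim M$.

\begin{prop}\label{ppos}
We have $\delta_0=\dim S-\dim R$, and $\delta_j\geq 0$ for every $j\geq 1$.
\end{prop}

\noindent\textbf{Proof.}
Adjoining a variable $v$ multiplies the Euler characteristic series by
$1-u^{\wt v}$ if $|v|$ is odd, and divides it by $1-u^{\wt v}$ if $|v|$ is
even. The series of $A$ is $h_S(u)$. Therefore
$$\chi_{2j}(u)=h_S(u)\prod_{|v|>2j}\bigl(1-u^{\wt v}\bigr)^{(-1)^{|v|}} .$$
As the weights are positive, this rational function has order exactly
$\delta_j-\dim S$ at $u=1$.

For $j=0$ the left hand side is $h_R(u)$, which gives the first assertion.
For $j\geq 1$ we have
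$$\chi_{2j}(u)=\sum_i(-1)^ih_{H_i(A_{2j})}(u).$$
By Proposition \ref{pfin} (1), this is a finite sum of Hilbert series of
finitely generated $S$-modules. Its order at $u=1$ is thus at least
$-\dim S$. \hfill $\Box$

\subsection{The bound on the degrees}

\begin{thm}\label{tmain}
Let $R\to S=R/I$ be a surjection of graded rings whose acyclic closure has
finitely many variables and satisfies \emph{(Nil)}. Set
$\Delta=\cmd R-\cmd S$.
\begin{enumerate}
\item We have
$$\Delta=\dim R-\dim S-\grade I=2\sum_{j\geq 1}\delta_j ,$$
and every term of the sum is non-negative.
\item If $\Delta=0$, then $N\leq 2$.
\item If $\Delta\neq 0$, then $N$ is even and $4\leq N\leq 2\Delta+2$.
\end{enumerate}
\end{thm}

\noindent\textbf{Proof.}
(1) By Proposition \ref{ppos}, $\dim R-\dim S=-\delta_0$ and
$\delta_j\geq 0$ for $j\geq 1$. By Proposition \ref{pfin} (3) and
(\ref{et}),
$$\grade I=\depth R-\depth S=-\delta_0-2\sum_{j\geq 1}\delta_j .$$
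Subtracting gives the formula.

(2) If $\Delta=0$, then $\delta_j=0$ for all $j\geq 1$. Hence
$\sup A_2=t_1=0$ by Proposition \ref{pfin} (2) and (\ref{et}), and
$N\leq 2$ by (\ref{estop}).

(3) Let $m\geq 1$ be the largest index with $\delta_m\neq 0$. Then
$\sup A_{2m+2}=t_{m+1}=0$, so $N\leq 2m+2$. Consequently
$\e_{2m+2}-\e_{2m+1}=\delta_m>0$, and $N=2m+2$. It remains to prove that
$m\leq\Delta$.

Let $j$ be the largest index with $1\leq j<m$ and $\delta_j=0$, and put
$j=0$ if there is no such index. Set $\sigma=\sum_{l>j}\delta_l$. The
integers $\delta_{j+1},\dots,\delta_m$ are positive, so
$$\sigma\geq m-j>0 .$$
We claim that also $\sigma\geq j$. This is clear if $j=0$. If $j\geq 1$,
then $\sup A_{2j}=t_j=2\sigma$ is positive. By (\ref{econn}), a positive
degree in which $A_{2j}$ has homology is at least $2j$, which proves the
claim. Adding the two inequalities, we obtain
$m\leq 2\sigma\leq\Delta$. \hfill $\Box$

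\begin{cor}\label{ccm}
Let $R$ be a graded ring with $\cmd R\leq 1$, and let $R\to S$ be a
surjection of graded rings whose acyclic closure has finitely many
variables. If $k$ has positive characteristic, or if the acyclic closure is
a minimal resolution, then $R\to S$ is a quasi-complete intersection and
$\cmd S=\cmd R$.
\end{cor}

\noindent\textbf{Proof.}
Condition (Nil) holds by Proposition \ref{pnil}. By Theorem \ref{tmain},
$\Delta$ is even and $0\leq\Delta\leq\cmd R\leq 1$. Thus $\Delta=0$.
\hfill $\Box$

\medskip

Theorem \ref{tmain}, Proposition \ref{pnil} and Corollary \ref{ccm} together
give Main results \ref{ti1}.

\begin{rmk}
In positive characteristic the acyclic closure does not in general compute
the cotangent complex. The corollary is then a statement about Tate
resolutions only.
\end{rmk}

\subsection{Consequences for Quillen's conjecture}

We now assume that $k$ has characteristic zero, and we allow
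$\varphi:R\to S$ to be any homomorphism of graded rings.

\begin{thm}\label{tq}
Suppose that $\pd\LL_{S/R}<\infty$. Assume that $\pi^i(\varphi)$ is
injective for every odd $i\geq 3$, or that $\pd\LL_{S/R}\leq 4$. Then
$\cmd R-\cmd S$ is even and non-negative, and
$$\pd\LL_{S/R}\ \leq\ 2+2(\cmd R-\cmd S).$$
In particular, if $\cmd R\leq 1$, then $\pd\LL_{S/R}\leq 2$.
\end{thm}

\noindent\textbf{Proof.}
Factor $\varphi$ as $R\to R'\to S$, where $R'$ is a polynomial ring over $R$
on finitely many variables of positive weight and $R'\to S$ is surjective.
We have $\cmd R'=\cmd R$. The complex $\LL_{R'/R}$ is a free module in
degree zero, so the transitivity sequences give
$$D_n(S/R;k)\simeq D_n(S/R';k),\qquad \pi^n(R')\simeq\pi^n(R)
\qquad\text{for } n\geq 3 .$$
The complex $\LL_{S/R}$ has a minimal graded free model, so its projective
dimension is the supremum of the $n$ with $D_n(S/R;k)\neq 0$. We may
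therefore replace $R$ by $R'$ and assume that $\varphi$ is surjective.

By (\ref{ecot}), the acyclic closure then has finitely many variables. It
satisfies (Nil) by Proposition \ref{pnil} (3) or (4). The result follows
from Theorem \ref{tmain} and (\ref{ecot}). \hfill $\Box$

\begin{cor}\label{clarge}
Let $\varphi:R\to S$ be a large homomorphism of graded rings with
$\cmd R\leq 1$. If $\pd\LL_{S/R}$ is finite, then it is at most $2$.
Equivalently, if the subalgebra $\pi^*(S)$ has finite codimension in
$\pi^*(R)$, then the two agree in all degrees $\geq 3$.
\end{cor}

\noindent\textbf{Proof.}
As $\varphi$ is large, the map
$\operatorname{Ext}_S(k,k)\to\operatorname{Ext}_R(k,k)$ is injective, and so
is its restriction $\pi^*(\varphi)$. Theorem \ref{tq} applies. For the second
formulation, the transitivity sequence of $R\to S\to k$ identifies the
cokernel of $\pi^n(\varphi)$ with the dual of $D_n(S/R;k)$. \hfill $\Box$

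\medskip

This proves Main results \ref{ti2}. We end by describing the case which
remains open over a Cohen--Macaulay ring.

\begin{cor}\label{crad}
Let $\varphi:R\to S$ be a homomorphism of graded rings with $\cmd R\leq 1$
and $2<\pd\LL_{S/R}<\infty$. Then $\pd\LL_{S/R}\geq 5$, and $\pi^*(S)$ has a
finite dimensional graded ideal with a non-zero component of odd degree at
least $3$.
\end{cor}

\noindent\textbf{Proof.}
The kernel of $\pi^*(\varphi)$ is a graded ideal. The sequence (\ref{ejz})
is exact for any $\varphi$, and shows that the component of degree $n+1$ of
this kernel is dual to a subspace of $D_n(S/R;k)$. The kernel is therefore
finite dimensional. Both assertions now follow from Theorem \ref{tq}.
\hfill $\Box$

\begin{rmk}
A finite dimensional graded ideal of $\pi^*(S)$ is nilpotent, so it lies in
the radical. Thus Quillen's conjecture holds for every homomorphism from a
graded Cohen--Macaulay ring to a graded ring $S$ for which the radical of
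$\pi^*(S)$ is concentrated in degrees at most $2$. The latter property of
the radical is the subject of a conjecture of Avramov and Halperin
\cite{ah}, which we do not address.
\end{rmk}

\end{document}
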